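# Maximum entropy on the mean and the Cramér function: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaisbourd, Choksi, Goodwin, Hoheisel and Schönlieb state that the maximum-entropy-on-the-mean function equals the Cramér function in two cases: for measures with a density, and for discrete measures whose support has a closed convex hull. We prove the first case by a single separation argument, without their regularity assumptions. The second case is false as stated. We give a counterexample in the plane, compute both functions, and determine exactly when they agree.

## 1. Introduction

Let $P$ be a Borel probability measure on $\mathbb R^d$. For a probability measure $Q$, let $m(Q)$ be its mean, when it exists. Let $D(Q)=D(Q\|P)$ be its Kullback–Leibler divergence from $P$, which is infinite unless $Q\ll P$. Put

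$$\psi(\theta)=\log\int e^{\langle\theta,x\rangle}\,dP(x),\qquad \Theta=\{\theta:\psi(\theta)<\infty\},$$

$$\kappa(y)=\inf\{D(Q):m(Q)=y\},\qquad \psi^*(y)=\sup_{\theta}\{\langle\theta,y\rangle-\psi(\theta)\}.$$

Let $C$ be the closed convex hull of the support of $P$.

The paper [V] considers measures that either have a Lebesgue density or are discrete. Its main theorem is the following (Theorem 3.1; all references to [V] are to the arXiv text).

> **Claim [V].** Suppose that $\operatorname{int}C\neq\emptyset$, that $0\in\operatorname{int}\Theta$, and that $\psi$ is steep, meaning $|\nabla\psi|\to\infty$ at the boundary of $\Theta$. Suppose also that either
>
> (i) $P$ has a Lebesgue density, or
>
> (ii) $P$ is discrete and its set $S$ of atoms has a closed convex hull, so that $C=\operatorname{conv}S$.
>
> Then $\kappa=\psi^*$. In particular, $\kappa$ is closed, proper and convex.

**The Claim cannot be proved at full strength, because case (ii) is false.** Section 3 gives a measure that satisfies all the hypotheses, but for which $\kappa\ne\psi^*$ and $\kappa$ is not closed. We prove the Claim in every instance in which it is true.

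### Results

None of our theorems assumes steepness, nondegeneracy or a moment condition. A supporting hyperplane of $C$ is allowed to contain $C$.

**Theorem 1.** *For every $P$, we have $\kappa(y)=\psi^*(y)$, except possibly when $y\in C$ lies on a supporting hyperplane $H$ of $C$ with $P(H)>0$. In particular, equality holds everywhere in case (i), and it always holds off the boundary of $C$.*

For a Borel set $A$, put

$$\psi_A(\theta)=\log\int_A e^{\langle\theta,x\rangle}\,dP(x),\qquad \Theta_A=\{\theta:\psi_A(\theta)<\infty\}.$$

Let $A^\perp$ be the space of vectors orthogonal to $A-A$. Clearly $\Theta+A^\perp\subseteq\Theta_A$. Call $A$ **tame** if $\Theta+A^\perp$ is dense in $\Theta_A$. Informally, restricting $P$ to $A$ creates no new exponential moments in directions along $A$.

**Theorem 2.** *Assume (ii).*

*(a) Let $y\in C$, and let $F$ be the face of $C$ that has $y$ in its relative interior. Then*

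$$\kappa(y)=\sup_{\theta\in\mathbb R^d}\{\langle\theta,y\rangle-\psi_F(\theta)\},\qquad \psi^*(y)=\sup_{\theta\in\Theta}\{\langle\theta,y\rangle-\psi_F(\theta)\}.$$

*The two values agree if $F$ is tame.*

*(b) We have $\kappa=\psi^*$ on $\mathbb R^d$ if and only if every face of $C$ is tame. The set $C$ itself and all its bounded faces are always tame.*

Thus the hypothesis missing from the Claim is exactly that, in case (ii), the unbounded proper faces are tame. Theorem 3 in Section 5 extends this criterion to arbitrary $P$.

Whenever $\kappa=\psi^*$, the last sentence of the Claim follows. Indeed, $\psi^*$ is a supremum of affine functions, while $\kappa$ is nonnegative and is finite at the mean of $P$ conditioned on a large ball.

### Previous work

- Donsker and Varadhan [DV, Theorem 5.2] proved $\kappa=\psi^*$ when all exponential moments are finite.
- Equality at interior points is classical for steep exponential families; see Brown [B, Theorem 6.17].
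- For $d=1$, equality holds without assumptions; see Yu [Y].
- Csiszár and Matúš treat arbitrary measures through faces of the convex core [CM03, CM12]. They describe limits of exponential families through chains of faces [CM05, CM08]. The first formula in Theorem 2(a) is an instance of their reduction to a face, and the second is closely related to [CM05, CM08]. I claim no priority for these two formulas. The comparison of $\Theta_F$ with the projection of $\Theta$ appears in [CM05, §2.4 and Example 2].

### What is new, and why it is simpler

The contributions are the counterexample, the necessary and sufficient repair, and the short proofs. I know of no earlier correction of the Claim.

The argument in [V] uses four lemmas, differentiability of $\psi$, the theory of Legendre functions, and three theorems of Barndorff-Nielsen on the domain of $\psi^*$. The shortest general route I know is convex duality, as in [CM12, §1]. There one computes $\kappa^*$, applies the biconjugation theorem, uses that a convex function equals its closure in the relative interior of its domain, and identifies that domain.

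Here we separate one point from one convex set and *allow the separating hyperplane to be vertical*. One family of test measures handles both the vertical and the nonvertical case. We need no derivative, optimizer, biconjugate or description of a domain. The boundary formula for $\psi^*$ takes one more separation, in place of chains of faces.

The individual ingredients are classical. The test measures are the tilts from the Gibbs variational principle, and allowing a zero multiplier is Fritz John's device. We use only Jensen's inequality, convexity of $D$, monotone and dominated convergence, separation in finite dimensions, and elementary facts about convex sets stated where needed.

## 2. Proof of Theorem 1

Fix $y$. For a Borel set $A$, write

$$Z_A(\theta)=\int_A e^{\langle\theta,x-y\rangle}\,dP(x),\qquad Z=Z_{\mathbb R^d}.$$

Infima are over $\theta\in\mathbb R^d$ unless indicated. By definition, $\inf Z=e^{-\psi^*(y)}$.

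Suppose $Q=fP$ has mean $y$, has finite divergence, and is carried by $A$. Jensen's inequality gives

$$Z_A(\theta)\ge\int e^{\langle\theta,x-y\rangle-\log f(x)}\,dQ(x)\ge e^{-D(Q)}.$$

Hence

$$\inf Z_A\ge e^{-\kappa(y)}\quad\text{if every }Q\ll P\text{ with mean }y\text{ is carried by }A.\tag{1}$$

Taking $A=\mathbb R^d$ gives $\psi^*\le\kappa$. The reverse inequality comes from the following lemma.

**Lemma.** *Let $L$ be an affine subspace containing $y$. At least one of the following holds:*

*(A) $\inf Z_L\le e^{-\kappa(y)}$;*

*(B) some nonzero $v\in L-y$ satisfies $\langle v,x-y\rangle\le0$ for $P$-almost every $x\in L$.*

*Proof.* Translate so that $y=0$. If $P(L)=0$, then (A) holds. So assume that $P(L)>0$ and that (B) fails. Fix a real number $c<\kappa(0)$. The set

$$E=\{(m(Q),t):\ Q\text{ has a mean},\ Q(L)=1,\ D(Q)\le t\}\subseteq L\times\mathbb R$$

is nonempty and convex, and it does not contain $(0,c)$. So there is a nonzero pair $(\theta,\lambda)\in L\times\mathbb R$ such that

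$$\langle\theta,z\rangle\le\lambda(t-c)\qquad\text{for all }(z,t)\in E.\tag{2}$$

Letting $t\to\infty$ shows that $\lambda\ge0$. After scaling, $\lambda\in\{0,1\}$.

For a bounded Borel set $A\subseteq L$ with $P(A)>0$, define $dQ_A=\mathbf 1_Ae^{\langle\theta,x\rangle}\,dP/Z_A(\theta)$. Then

$$D(Q_A)=\langle\theta,m(Q_A)\rangle-\log Z_A(\theta).$$

We apply (2) to the point $(m(Q_A),D(Q_A))$.

If $\lambda=0$, then $\theta\neq0$. Since (B) fails, we can choose $A$ inside $\{x:\langle\theta,x\rangle>0\}$. Then $\langle\theta,m(Q_A)\rangle>0$, contradicting (2).

So $\lambda=1$, and (2) reads $\log Z_A(\theta)\le-c$. Letting $A\uparrow L$ gives $Z_L(\theta)\le e^{-c}$. Since $c<\kappa(0)$ was arbitrary, (A) holds. ∎

*Proof of Theorem 1.* If $y\notin C$, choose $v$ with $\langle v,x-y\rangle<0$ on $C$. Then $Z(tv)\to0$ as $t\to\infty$, so $\psi^*(y)=\infty=\kappa(y)$.

If $y\in C$, apply the Lemma with $L=\mathbb R^d$. Alternative (A) says that $\kappa(y)\le\psi^*(y)$, as required. In alternative (B), the hyperplane $H=\{x:\langle v,x-y\rangle=0\}$ supports $C$ at $y$, and $Z(tv)\to P(H)$ by dominated convergence. If $P(H)=0$, then again $\psi^*(y)=\infty=\kappa(y)$. ∎

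Hyperplanes have Lebesgue measure zero, so this completes the proof of case (i).

## 3. A counterexample to case (ii)

On $S=\{0,1,2,\dots\}\times\{0,1\}$, put half a Poisson law on the bottom row and half a geometric law on the top row:

$$P\{(n,0)\}=\frac{1}{2e\,n!},\qquad P\{(n,1)\}=2^{-n-2}.$$

The set $\operatorname{conv}S=[0,\infty)\times[0,1]$ is closed and has nonempty interior. Also $\Theta=\{(s,t):s<\log2\}$, and on this set

$$e^{\psi(s,t)}=\frac12\exp(e^s-1)+\frac{e^t}{2(2-e^s)}.$$

Thus $\Theta$ is open and contains $0$, and $\partial_s\psi\to\infty$ at each of its boundary points. All hypotheses of the Claim hold.

Take $y=(4,0)$. Since $\psi$ increases in $t$, the supremum defining $\psi^*(y)$ is approached as $t\to-\infty$. Therefore

$$\psi^*(y)=\sup_{s<\log2}\{4s-e^s+1+\log2\}=5\log2-1.$$

Every $Q\ll P$ with mean $y$ is carried by the bottom row $A$. Applying (1) at $\theta=(\log4,0)$ gives

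$$\kappa(y)\ge4\log4-\psi_A(\log 4,0)=9\log2-3.$$

The Poisson law of mean $4$ on the bottom row attains this value. Hence

$$\boxed{\ \kappa(4,0)-\psi^*(4,0)=4\log2-2>0.\ }$$

Closedness of $\kappa$ fails too. For $0<b<1$, Theorem 1 and convexity give

$$\kappa(4,b)=\psi^*(4,b)\le(1-b)\,\psi^*(4,0)+b\,\psi^*(4,1).$$

Here $\psi^*(4,1)\le\kappa(4,1)<\infty$, because $(4,1)$ is an atom. So $\limsup_{b\downarrow0}\kappa(4,b)\le\psi^*(4,0)<\kappa(4,0)$.

**The faulty step in [V].** Lemma 3.4 there bounds $\kappa(y)-\psi^*(y)$ by $D(Q\|P_\theta)$, where $Q$ has mean $y$ and $P_\theta$ is an exponential tilt of $P$. Display (3.8) uses this bound with the mixture $\lambda Q+(1-\lambda)P_{\hat\theta}$ in place of $P_\theta$. The mixture has the same mean as some tilt, but in general it is not itself a tilt.

## 4. Proof of Theorem 2

A *face* of $C$ is a nonempty convex set $F\subseteq C$ with the following property: if $a,b\in C$, $0<s<1$ and $sa+(1-s)b\in F$, then $a,b\in F$. In particular, $C\setminus F$ is convex. We use three standard facts [R, §18]:

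- $F=C\cap\operatorname{aff}F$;
- $F=\operatorname{conv}(S\cap F)$;
- each point of $C$ lies in the relative interior of exactly one face.

We also need the following observation:

$$\text{every }Q\ll P\text{ with mean in }\operatorname{aff}F\text{ is carried by }F.\tag{3}$$

Indeed, the mean of a probability measure on the closed convex set $C$ lies in $C$, so $m(Q)\in F$. Let $x$ be an atom of $Q$, of mass $q$. If $q=1$, then $x=m(Q)$. Otherwise $m(Q)=qx+(1-q)z$, where $z\in C$ is the mean of $Q$ conditioned on the complement of $\{x\}$. In both cases $x\in F$. Since $Q$ is discrete, (3) follows.

In Steps 1–3, $y$ lies in the relative interior of $F$, and we translate so that $y=0$.

**Step 1: $e^{-\kappa(0)}=\inf Z_F$.** By (1) and (3), $\inf Z_F\ge e^{-\kappa(0)}$. For the reverse inequality, apply the Lemma to $L=\operatorname{aff}F$, noting that $Z_L=Z_F$. Alternative (B) would give a nonzero $v\in L$ with $\langle v,\cdot\rangle\le0$ on $S\cap F$, hence on $F$. This is impossible, because $\varepsilon v\in F$ for small $\varepsilon>0$. So (A) holds.

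**Step 2: $e^{-\psi^*(0)}=\inf_\Theta Z_F$.** Since $Z_F\le Z$, and $Z=\infty$ off $\Theta$, we have $\inf_\Theta Z_F\le\inf Z$. Equality is clear if $F=C$.

Otherwise, list $S\setminus F$ as $x_1,x_2,\dots$, with repetitions allowed, and put

$$K_n=\operatorname{conv}\{x_1,\dots,x_n\}\subseteq C\setminus F.$$

The compact convex set $-n^{-2}K_n$ is disjoint from $C$. For if $k\in K_n$ and $-n^{-2}k\in C$, then $0\in F$ lies strictly between these two points, which forces $k\in F$.

Since $C$ is closed, strict separation gives a vector $u_n$ and a number $\alpha_n$ such that $\langle u_n,\cdot\rangle<\alpha_n$ on $C$ and $\langle u_n,\cdot\rangle>\alpha_n$ on $-n^{-2}K_n$. As $0\in C$, we have $\alpha_n>0$, and we scale so that $\alpha_n=1/n$. Then

$$\langle u_n,x\rangle<1/n\quad\text{on }C,\qquad\langle u_n,x\rangle<-n\quad\text{on }K_n.$$

Thus $e^{\langle u_n,x\rangle}\le e^{1/n}$ on $S$, and $e^{\langle u_n,x\rangle}\to0$ at each point of $S\setminus F$. For $\theta\in\Theta$, dominated convergence now gives

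$$\inf Z\le\limsup_{n\to\infty}Z(\theta+u_n)\le Z_F(\theta).$$

This proves Step 2. Taking logarithms in Steps 1 and 2 gives the two formulas in (a).

**Step 3: if $F$ is tame, then $\inf_\Theta Z_F=\inf Z_F$.** Let $G=\Theta+F^\perp$, which is convex. Since $0\in F$, the convex function $Z_F$ is invariant under translation by $F^\perp$. So $\inf_\Theta Z_F=\inf_GZ_F$.

Fix $\theta_0$ in the relative interior of $G$, and let $\eta\in\Theta_F\subseteq\overline G$. For $0<s<1$, the point $(1-s)\eta+s\theta_0$ lies in $G$ [R, Theorem 6.1]. Hence

$$\inf_GZ_F\le(1-s)Z_F(\eta)+sZ_F(\theta_0).$$

Let $s\downarrow0$ and take the infimum over $\eta$.

This completes (a). Since Theorem 1 covers $y\notin C$, it also proves sufficiency in (b).

**Step 4: a face that is not tame produces a gap.** Suppose that $\eta\in\Theta_F\setminus\overline G$, where again $G=\Theta+F^\perp$. Separation gives a vector $w$ with

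$$\sigma:=\sup_{\theta\in G}\langle\theta,w\rangle<\langle\eta,w\rangle.$$

Since $\sigma$ is finite, $w$ is orthogonal to $F^\perp$, so it is parallel to $\operatorname{aff}F$.

Let $y_0$ be the mean of $P$ conditioned on a bounded subset of $F$ of positive probability. Then $\psi^*(y_0)\le\kappa(y_0)<\infty$. For $t\ge0$, put $y_t=y_0+tw\in\operatorname{aff}F$. The definition of $\psi^*$ gives

$$\psi^*(y_t)\le\psi^*(y_0)+t\sigma,$$

whereas (1) and (3) give

$$\kappa(y_t)\ge\langle\eta,y_0\rangle-\psi_F(\eta)+t\langle\eta,w\rangle.$$

So $\kappa(y_t)>\psi^*(y_t)$ for large $t$. This proves necessity in (b).

Moreover, $\psi^*(y_t)<\infty$ forces $y_t\in C\cap\operatorname{aff}F=F$. A face that is not tame therefore contains a ray, so bounded faces are tame. Finally, $C$ is tame because $\Theta_C=\Theta$. ∎

## 5. Complements

### The distributions listed in [V] are unaffected

The identity $\kappa=\psi^*$ holds for every distribution in Table 1 of [V].

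Those with a density are covered by Theorem 1. The Poisson, multinomial and discrete uniform laws satisfy (ii) and have $\Theta=\mathbb R^d$, so all their faces are tame.

The negative multinomial law also satisfies (ii). It has $\Theta=\{\theta:\sum_ip_ie^{\theta_i}<1\}$, and its faces are

$$F_I=\{x\ge0:x_i=0\text{ for }i\notin I\},\qquad I\subseteq\{i:p_i>0\}.$$

These are tame, because

$$\Theta_{F_I}=\Big\{\theta:\sum_{i\in I}p_ie^{\theta_i}<1\Big\}=\Theta+F_I^\perp.$$

### Arbitrary measures

The same Lemma settles the question without assuming (i) or (ii). Call an affine subspace $L$ **extreme** if every $Q\ll P$ with mean in $L$ is carried by $L$.

**Theorem 3.** *For any probability measure $P$ on $\mathbb R^d$, we have $\kappa=\psi^*$ if and only if every extreme affine subspace of positive probability is tame.*

*Proof.* Necessity is the argument of Step 4 with $L$ in place of $F$. The definition of an extreme subspace replaces (3).

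For sufficiency, fix $y$. We show by induction on $\dim L$ that (A) holds for every extreme $L$ containing $y$. The case $L=\mathbb R^d$ then gives $\kappa(y)\le\psi^*(y)$.

By the Lemma we may assume (B), which is impossible in dimension $0$. Put

$$H=\{x\in L:\langle v,x-y\rangle=0\}.$$

This subspace has smaller dimension than $L$, and it is extreme. Indeed, if $Q\ll P$ has its mean in $H$, then $Q(L)=1$. Under $Q$, the function $\langle v,x-y\rangle$ is therefore nonpositive with mean zero, so it vanishes almost surely.

For $\theta\in\Theta$, dominated convergence gives $Z_L(\theta+tv)\to Z_H(\theta)$ as $t\to\infty$. Consequently

$$\inf Z_L\le\inf_\Theta Z_H=\inf Z_H\le e^{-\kappa(y)}.$$

The equality is trivial if $P(H)=0$. Otherwise it follows from Step 3, which used only that the set is tame and contains $y$. The last inequality is the induction hypothesis. ∎

If $\Theta=\mathbb R^d$ or $d=1$, every affine subspace is tame. So Theorem 3 also recovers the finite-dimensional Donsker–Varadhan identity and the unrestricted one-dimensional identity.
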